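# Finite presentability for stacks of type P and for perverse sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treumann proved that the global objects of a stack of type P on a Thom–Mather space with 2-connected strata are the modules over a finite-dimensional algebra. He asked whether a finitely presented algebra suffices in general. We replace the hypotheses of his theorem by a necessary and sufficient condition, and we answer his question negatively. In characteristic zero we determine exactly the spaces of finite type on which the answer is positive. We also prove that for perverse sheaves on these spaces the answer is always positive, for every perversity.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $X$ be a topologically stratified space with finitely many strata; strata are always taken to be connected. Write $\operatorname{Loc}(S)$ for the category of finite-rank local systems on $S$, and $\operatorname{mod}A$ for the finite-dimensional $A$-modules.

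A category is *finite* if it is $k$-linearly equivalent to $\operatorname{mod}A$ with $A$ finite-dimensional. It is *finitely presented* if the same holds with $A$ finitely presented.

Following [Tr1], a stack $\mathcal C$ on $X$ is *of type P* if:

- **(P1)** It is constructible, that is, locally constant on each stratum.
- **(P2)** It is a stack of $k$-linear abelian categories with exact restriction functors. In each stalk, objects have finite length, and $\operatorname{Hom}$ and $\operatorname{Ext}^1$ are finite-dimensional.
- **(P3)** Each stalk $\mathcal C_x$ has a unique simple object $s_x$ supported on the stratum of $x$, and $\operatorname{Ext}^1(s_x,s_x)=\operatorname{Ext}^2(s_x,s_x)=0$.
- **(P4)** For $U$ open and $Y$ a closed union of strata, $\mathcal C(U\setminus Y)$ is the Serre quotient of $\mathcal C(U)$ by the subcategory $\mathcal C_Y(U)$ of objects supported on $Y$.

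Perverse sheaves of any perversity form such a stack.

### Previous results

Treumann [Tr1, Theorem 1.3(3)] proved that $\mathcal C(X)$ is finite if the stratification is Thom–Mather and all strata are 2-connected. His Problem 3 asks whether $\mathcal C(X)$ is finitely presented in general. I know of no previous answer.

Cipriani and Woolf [CW] proved that the category of perverse sheaves is finite if and only if every $\operatorname{Loc}(S)$ is finite. Wiggins [W] generalized their criterion to abstract iterated recollements.

Gelfand, MacPherson and Vilonen [GMV] proved that middle-perversity perverse sheaves on a Whitney stratified complex projective variety form a finitely presented category. For arbitrary perversities and more general spaces, Haine, Porta and Teyssier [HPT] constructed a moduli stack of perverse sheaves that is locally of finite presentation.

### New results

Call a stratum $S$ *visible* if some object of $\mathcal C(X)$ has support $\overline S$. Let $\widehat\pi_1$ denote the profinite completion of $\pi_1$.

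Say that $X$ is *of finite type* if it has a stratified open subset $B\times(0,\infty)$, with $B$ compact stratified and possibly empty, such that $B\times[1,\infty)$ is closed and $X\setminus(B\times(1,\infty))$ is compact. Compact spaces are of finite type. So are quasi-projective varieties with algebraic Whitney stratifications, by Thom's isotopy lemma.

**Theorem A.** *Let $\mathcal C$ be of type P. Then $\mathcal C(X)$ is finite if and only if $\operatorname{Loc}(S)$ is finite for every visible stratum $S$. In particular, it is finite if all $\pi_1(S)$ are finite. If $X$ is of finite type, then $\mathcal C(X)$ is finite for every $\mathcal C$ if and only if all $\widehat\pi_1(S)$ are finite.*

Thus neither the Thom–Mather hypothesis nor any condition on $\pi_2$ is needed. This is the counterpart for stacks of the criteria in [CW, W].

The main result uses the following condition.

> **(FM)** For every stratum $S$, conical chart $N$, and component $S'$ of $S\cap N$, the image of $\pi_1(S')\to\widehat\pi_1(S)$ is finite.

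**Theorem B.** *Let $X$ be of finite type. If (FM) holds, then $\mathcal C(X)$ is finitely presented for every stack $\mathcal C$ of type P. If $\operatorname{char}k=0$, the converse holds.*

Condition (FM) allows infinite fundamental groups. For example, it holds for a manifold stratified by a closed locally flat submanifold of codimension other than two. I do not claim the converse in positive characteristic, but Problem 3 has a negative answer in every characteristic:

**Theorem C.** *On the sphere with two marked points there is a stack $\mathcal C$ of type P such that $\mathcal C(X)$ is not $k$-linearly equivalent to $\operatorname{mod}A$ for any finitely generated algebra $A$.*

For perverse sheaves, no condition on monodromy is needed.

**Theorem D.** *Suppose that each stratum of $X$ is dominated by a finite complex, as holds when $X$ is of finite type. For every perversity and every coefficient field, the category of perverse sheaves on $X$ is finitely presented.*

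This extends [GMV] to all perversities and to spaces with no complex or smooth structure.

## 2. Preliminaries

### Topology

A *chart* is a conical open set $N\cong\mathbb R^d\times CL$. Its *core* is $\mathbb R^d\times\{\text{vertex}\}$. A *shrinking* of $N$ is the product of an open box and a smaller open cone. The inclusion of a shrinking is a homotopy equivalence on each stratum. We use three known facts.

**(T1)** If $\mathcal C$ is constructible, then $\mathcal C(N)\to\mathcal C_x$ is an equivalence for every $x$ in the core of a chart $N$ [Tr2, Theorem 3.13]. Conversely, this property makes $\mathcal C$ constant along each core, hence constructible.

**(T2)** A constructible stack on $B\times(0,\infty)$ is pulled back from $B$ [Tr2, Theorem 3.11]. Hence, for $X$ of finite type and $t>1$, restriction from $X$ to $X_t=X\setminus(B\times[t,\infty))$ is an equivalence on sections.

**(T3)** The strata of a compact topologically stratified space are finitely dominated. If all strata of $X$ are finitely dominated, then the exit-path $\infty$-category $\operatorname{Exit}(X)$ is a compact $\infty$-category. Both statements are due to Volpe [V].

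The first statement of (T3) applies to links. It also applies to spaces of finite type, after adding a point with link $B$. So strata of charts and of spaces of finite type have finitely generated fundamental groups.

### Bounded classes

A *length category* will mean a $k$-linear abelian category with finite-length objects and finite-dimensional Hom spaces. Let $\langle g\rangle$ denote the class of subquotients of finite direct sums of copies of $g$. A class of objects is *bounded* if it lies in some $\langle g\rangle$.

**Lemma 2.1.** *Let $\mathcal A$ be a length category with finite-dimensional $\operatorname{Ext}^1$.*

1. *A class is bounded if and only if it involves finitely many simple objects and has bounded Loewy length. Hence the extensions of one bounded class by another form a bounded class.*
2. *A bounded full subcategory closed under finite sums and subquotients is finite.*

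*Proof.* A bounded class clearly has the two properties in (1). Let $\mathcal B$ have these properties and be closed under finite sums and subquotients. It suffices to find a projective generator of $\mathcal B$.

The radical layers $L_i$ of any object satisfy $\operatorname{Hom}(L_{i+1},s)\hookrightarrow\operatorname{Ext}^1(L_i,s)$ for $s$ simple. So the objects of $\mathcal B$ with a given simple top $s$ have bounded length. Choose one, $P_s$, of maximal length.

Given an epimorphism $M\to P_s$ in $\mathcal B$, take a minimal subobject $M'\subset M$ mapping onto $P_s$. Its proper subobjects map into $\operatorname{rad}P_s$, so its top is $s$. By maximality, $M'\to P_s$ is an isomorphism. Thus $P_s$ is projective in $\mathcal B$, and $\bigoplus_sP_s$ is a projective generator. ∎

Let $q:\mathcal A\to\mathcal A/\mathcal S$ be a Serre quotient of a length category. Call an object *minimal* if it has no nonzero subobject or quotient in $\mathcal S$. Every object $c$ has a filtration $c_1\subset c_2\subset c$ with $c_1,c/c_2\in\mathcal S$ and $c_2/c_1$ minimal. By the definition of morphisms in a Serre quotient, $q$ is fully faithful on minimal objects.

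**Lemma 2.2.** *If $m$ is minimal and $qm\in\langle qg\rangle$, then $m\in\langle g\rangle$.*

*Proof.* Subobjects lift along $q$, so $qm\cong qc$ for some $c\in\langle g\rangle$. Then $m\cong c_2/c_1$. ∎

## 3. Bounding global objects

Let $\mathcal C$ be of type P. By (T1), the vanishing of the stalk of an object or morphism is a locally constant condition along each stratum. Taking one stalk in each stratum therefore gives an exact faithful functor on $\mathcal C(X)$. So $\mathcal C(X)$ is a length category, and supports are closed unions of strata.

**Lemma 3.1.** *Let $Y$ be a closed union of strata. If $c\in\mathcal C(X)$ has no nonzero subobject supported on $Y$, then neither does $c|_U$, for any open $U$. The same holds for quotients.*

*Proof.* We claim that for every open $W$ and $c\in\mathcal C(W)$ there is a subobject $d\subset c$, supported on $Y$, that contains every locally defined subobject supported on $Y$. We use induction on the number of strata of $X$ meeting $W$.

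Such a $d$ is unique, so local solutions glue. We may thus assume that $W=N$ is a chart, with core in a stratum $Z$. If $Z\not\subset Y$, then $N\cap Y=\varnothing$ and we take $d=0$.

Otherwise let $d$ be the largest subobject of $c$ supported on $Y$. By induction the claim has a solution on $N\setminus Z$. By (P4) it lifts to a subobject of $c$, which is supported on $Y$ and so lies in $d$. Hence $d$ has the required property away from $Z$.

Near a point of $Z$, a locally defined subobject supported on $Y$ is defined on a shrinking $N'$ of $N$. It extends to $N$ by (T1). The extension is supported on $Y$, because every connected stratum of $N$ meets $N'$. So it lies in $d$, which proves the claim.

For quotients, apply this to $\mathcal C^{\mathrm{op}}$. ∎

Fix a stratum $S$ and a closed union of strata $Y'$ that contains $\overline S\setminus S$ and is disjoint from $S$. Let $\mathcal T_S(U)$ consist of the objects of $\mathcal C(U\setminus Y')$ supported on $S$. Gluing with zero shows that this category does not depend on $Y'$. By (P4) it is a Serre quotient of $\mathcal C_{\overline S}(U)$. In particular, $S$ is visible exactly when $\mathcal T_S(X)\neq0$.

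By (P3), an object of $\mathcal T_S(U)$ is, near $x\in S$, a finite sum of copies of $s_x$. So the sheaf $\mathcal Hom$ between two such objects is a local system on $S\cap U$.

Suppose $0\ne v\in\mathcal T_S(X)$. For $L\in\operatorname{Loc}(S\cap U)$, define $L\otimes v\in\mathcal T_S(U)$ by gluing sums of copies of $v$ along the transition matrices of $L$. The functors $-\otimes v$ and $\mathcal Hom(v,-)$ are exact and commute with restriction. There are natural maps
$$
L\hookrightarrow\mathcal Hom(v,L\otimes v),\qquad \mathcal Hom(v,m)\otimes v\twoheadrightarrow m. \tag{1}
$$
Exactness, injectivity and surjectivity are checked on stalks, where they are statements about vector spaces.

**Proposition 3.2.** *Let $U$ be $X$ or a chart, and suppose that $\mathcal C(U)$ has finite-dimensional $\operatorname{Ext}^1$. Suppose that $\operatorname{Loc}(S)\to\operatorname{Loc}(S\cap U)$ has bounded image for each visible $S$. Then $\mathcal C(X)\to\mathcal C(U)$ has bounded image.*

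*Proof.* We bound the image of $\mathcal C_Y(X)$ by induction on the closed union of strata $Y$. Choose a stratum $S$ open in $Y$, and put $Y'=Y\setminus S$. By induction and Lemma 2.1(1), it suffices to bound $m|_U$ for those $m\in\mathcal C_Y(X)$ that are minimal with respect to $\mathcal C_{Y'}(X)$. If $S$ is not visible, all these are zero.

Otherwise choose $v$ as above. Choose $L_0$ so that the image of $\operatorname{Loc}(S)$ lies in $\langle L_0\rangle$. By (1), $m|_{U\setminus Y'}\in\langle L_0\otimes v\rangle$. Lift $L_0\otimes v$ to $g\in\mathcal C(U)$ by (P4). Lemma 3.1 shows that $m|_U$ is minimal, so $m|_U\in\langle g\rangle$ by Lemma 2.2. ∎

### Proof of Theorem A

Suppose that $\mathcal C(X)$ is finite and $S$ is visible. Then $\mathcal C_{\overline S}(X)$ is finite by Lemma 2.1, so $\mathcal T_S(X)=\langle g\rangle$ for some $g$. By (1), $\operatorname{Loc}(S)=\langle L\rangle$ with $L=\mathcal Hom(v,g)$. Thus $\operatorname{Loc}(S)$ is the module category of the image of $k[\pi_1(S)]$ in the endomorphisms of a fibre of $L$. This algebra is finite-dimensional.

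For the converse, by Proposition 3.2 and Lemma 2.1, it suffices to show that $\operatorname{Ext}^1(a,b)$ is finite-dimensional for simple $a,b\in\mathcal C(X)$.

Suppose their supports differ. The image of a local morphism $a\to b$ is supported on both supports, so $\mathcal Hom(a,b)=0$ by Lemma 3.1. Local splittings of an extension are therefore unique, and they glue. By (T1), an extension that splits at one point of a stratum splits at all its points. Hence $\operatorname{Ext}^1(a,b)$ embeds in a finite product of $\operatorname{Ext}^1$ groups of stalks.

Suppose both have support $Y$, and choose $S$ open in $Y$. Then $S$ is visible. Every extension of $a$ by $b$ is minimal with respect to $\mathcal C_{Y\setminus S}(X)$, so it splits if its image in $\mathcal T_S(X)$ does. Extensions in $\mathcal T_S(X)$ split locally. Therefore
$$
\operatorname{Ext}^1(a,b)\hookrightarrow H^1(S,\mathcal Hom(a,b)|_S)=\operatorname{Ext}^1_{\operatorname{Loc}(S)}(k,\mathcal Hom(a,b)|_S),
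$$
which is finite-dimensional by hypothesis.

For the last assertion, note that all strata are visible for perverse sheaves. So it suffices to show that a finitely generated group $\Gamma$ has finite representation category exactly when $\widehat\Gamma$ is finite.

Finitely generated linear groups are residually finite (Malcev). Hence $\ker(\Gamma\to\widehat\Gamma)$ acts trivially in every finite-dimensional representation, which gives one implication. Conversely, suppose all these representations factor through a finite-dimensional quotient $R$ of $k[\Gamma]$. Then every finite quotient of $\Gamma$ has order at most $\dim R$, so $\widehat\Gamma$ is finite. ∎

## 4. Condition (FM) implies finite presentation

Let $X$ be of finite type and satisfy (FM).

**Step 1: finite local categories.** Let $N$ be a chart. By Malcev's theorem and (FM), the restrictions of local systems on $S$ to a given component of $S\cap N$ factor through one fixed finite group. So $\operatorname{Loc}(S)\to\operatorname{Loc}(S\cap N)$ has bounded image.

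Let $\mathcal D(N)\subset\mathcal C(N)$ consist of the subquotients of restrictions of global objects. It is finite, by Proposition 3.2 and Lemma 2.1. Restriction maps $\mathcal D(N)$ into $\mathcal D(N')$ for every chart $N'\subset N$.

**Step 2: finite descent data.** A *block* in a chart is the product of a closed box and a smaller closed cone. The compact set $K=X\setminus(B\times(1,\infty))$ is a finite union of blocks $K_i\subset N_i$; along $B\times\{1\}$ we use product charts.

For $i<j$, cover $K_i\cap K_j$ by the interiors of finitely many blocks $K_{ij\alpha}$. Choose them with centres in $K_i\cap K_j$ and with charts $N_{ij\alpha}\subset N_i\cap N_j$.

A *datum* consists of objects $c_i\in\mathcal C(N_i)$ and isomorphisms $\theta_{ij\alpha}:c_i|_{N_{ij\alpha}}\to c_j|_{N_{ij\alpha}}$ whose stalks satisfy
$$
\begin{aligned}
\theta_{ij\alpha}&=\theta_{ij\beta}&&\text{on }K_{ij\alpha}\cap K_{ij\beta},\\
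\theta_{jl\beta}\theta_{ij\alpha}&=\theta_{il\gamma}&&\text{on }K_{ij\alpha}\cap K_{jl\beta}\cap K_{il\gamma}.
\end{aligned}\tag{2}
$$
By (T1), morphisms on a chart that agree at a point of its core agree on the whole chart. By compactness, (2) is therefore equivalent to finitely many equations on charts, chosen independently of the datum.

We claim that restriction is an equivalence from $\mathcal C(X)$ to the category of data.

Given a datum, the $\theta_{ij\alpha}$ glue to $\theta_{ij}$ on $O_{ij}=\bigcup_\alpha\operatorname{int}K_{ij\alpha}$. These satisfy the cocycle condition wherever it is defined. By compactness there are shrinkings $W_i\supset K_i$ of $N_i$ with $W_i\cap W_j\subset O_{ij}$. Descent gives an object on $\bigcup W_i$. This open set contains some $X_t$, so (T2) gives $c\in\mathcal C(X)$ agreeing with that object near $K$.

The isomorphism $c\cong c_i$ near $K_i$ extends uniquely to $N_i$ by (T1). The extensions are compatible with $\theta_{ij\alpha}$, because this can be checked at the centre of $K_{ij\alpha}$. Morphisms glue and extend uniquely in the same way. This proves the claim. In particular, every datum has $c_i\in\mathcal D(N_i)$.

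**Step 3: generators and relations.** Write $\prod_i\mathcal D(N_i)\simeq\operatorname{mod}R$ with $R$ finite-dimensional. A datum is now a module $M\in\operatorname{mod}R$ together with finitely many morphisms $\theta:\Phi M\to\Psi M$, namely the $\theta_{ij\alpha}$ and their inverses. Here $\Phi,\Psi:\operatorname{mod}R\to\operatorname{mod}R'$ are fixed exact functors, and $R'$ is a finite-dimensional algebra depending on $\theta$.

These morphisms satisfy finitely many equations, which can be tested on underlying vector spaces. Each side of an equation is a composite of images of the $\theta$'s under fixed exact functors, and of fixed natural isomorphisms between exact functors of $M$.

An exact functor from $\operatorname{mod}R$ to finite-dimensional vector spaces is represented by a finitely generated projective module. So it has the form $M\mapsto eM^n$ for an idempotent matrix $e$ over $R$. By Yoneda's lemma, natural transformations between such functors are matrices over $R$.

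Thus $\theta$ is a matrix $\Theta$ of linear endomorphisms of $M$, with $\Theta=e'\Theta e$, that intertwines the matrices giving the action of a basis of $R'$. Applying an exact functor on $\operatorname{mod}R'$ replaces $\Theta$ by a block diagonal matrix of copies of $\Theta$, cut down by idempotent matrices over $R$.

All conditions on a datum are therefore finitely many noncommutative polynomial identities in elements of $R$ and entries of the matrices $\Theta$. Let $A$ be obtained from $R$ by freely adjoining these entries and imposing these identities. Then $A$ is finitely presented. A morphism of data is an $R$-linear map commuting with the entries. So $\mathcal C(X)\simeq\operatorname{mod}A$. ∎

## 5. A construction of stacks of type P

Fix distinct strata $Z,S$ with $Z\subset\overline S$. The stack $U\mapsto\operatorname{Loc}(S\cap U)$ is constructible by (T1). Let $\mathcal L$ be its restriction to $Z$. This is a locally constant abelian stack. Its stalk at $z$ is $\operatorname{Loc}(S\cap N)$, for any chart $N$ with $z$ in its core. A local system on $S\cap U$ has a germ in $\mathcal L(Z\cap U)$, which we denote by the same letter.

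Let $F,G$ be $k$-linear morphisms from $\mathcal L$ to the stack of local systems on $Z$, with $F$ right exact and $G$ left exact. An object of $\mathcal C^{F,G}(U)$ is a family $V_T\in\operatorname{Loc}(T\cap U)$, indexed by all strata $T$, together with maps
$$
F(V_S)\xrightarrow{\alpha}V_Z\xrightarrow{\beta}G(V_S),\qquad\beta\alpha=0.
$$
This is the MacPherson–Vilonen construction [MV] for the zero transformation $F\to G$. It gives an abelian stack, with kernels and cokernels computed componentwise.

**Proposition 5.1.** *The stack $\mathcal C^{F,G}$ is of type P.*

*Proof.* (P1) Restriction from a chart to a shrinking is an equivalence, since it is so for local systems on each stratum. Apply (T1).

(P2) On a chart, finite length and finiteness of Hom are clear. Consider the map $\operatorname{Ext}^1(c,c')\to\prod_T\operatorname{Ext}^1(V_T,V'_T)$. Its target is finite-dimensional by (T3). Its kernel consists of componentwise split extensions, so it is a subquotient of $\operatorname{Hom}(FV_S,V'_Z)\oplus\operatorname{Hom}(V_Z,GV'_S)$.

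(P3) The objects supported on the core of a chart form a Serre subcategory equivalent to vector spaces. Let $s$ be its simple object. If the core is not in $Z$, this subcategory is a direct factor, and we are done.

Otherwise consider an exact sequence $0\to s\to c\to c'\to s\to0$. Away from $Z$, the components of $c$ and $c'$ agree. Define $m$ to have these same components away from $Z$, and put $m_Z=c_Z\oplus k$. Extend $c_Z\to c'_Z$ to a surjection $m_Z\to c'_Z$. Define $\alpha$ on $m$ through $c_Z$, and $\beta$ through $c'_Z$. Then $c\subset m$ and $m/s=c'$, so the Yoneda class vanishes.

(P4) Restriction to $U\setminus Y$ is exact and has a fully faithful left adjoint. If $Z\subset Y$ and $S\not\subset Y$, the adjoint sets $V_Z=F(V_S)$, $\alpha=\mathrm{id}$ and $\beta=0$. All other missing components are set to zero. An exact functor with a fully faithful adjoint is the Serre quotient by its kernel. ∎

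Each $\operatorname{Loc}(T)$ is a Serre subcategory of $\mathcal C^{F,G}(X)$, and is a direct factor if $T\ne S,Z$. Every object $c$ has subobjects
$$
c''=(0,\operatorname{im}\alpha)\ \subset\ c'=(V_S,\operatorname{im}\alpha)\ \subset\ c, \tag{3}
$$
where we list the components on $S$ and $Z$, the others being zero. So every simple object lies in some $\operatorname{Loc}(T)$. For $W\in\operatorname{Loc}(Z)$ and $V\in\operatorname{Loc}(S)$, the definition gives
$$
\operatorname{Ext}^1(W,V)=\operatorname{Hom}(W,GV),\qquad \operatorname{Ext}^1(V,W)=\operatorname{Hom}(FV,W). \tag{4}
$$

### Proof of Theorem C

Take $X=\mathbb P^1(\mathbb C)$, with strata $Z=\{0\}$, $\{\infty\}$ and $S=\mathbb C^*$. Let $F=0$, and let $G(V)$ be the generalized eigenspace of the monodromy for the eigenvalue $1$.

Let $a$ and $b$ be the trivial rank-one local systems on $Z$ and $S$ respectively. Let $J_n$ be the local system $k[\varepsilon]/\varepsilon^n$ on $S$ with monodromy $1+\varepsilon$. By (4), $b$ is the only simple object with $\operatorname{Ext}^1(a,b)\neq0$, and
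$$
\dim\operatorname{Ext}^1(a,J_n)=n,\qquad\operatorname{Hom}(a,J_n)=0.
$$

Suppose that $\mathcal C^{F,G}(X)\simeq\operatorname{mod}A$, where $A$ has $g$ generators. Regard all objects as $A$-modules, and put $d=\dim b$ and $m=d\dim a$.

The module $J_n$ has dimension $nd$, and $J_n/\varepsilon J_n=b$. So it is free of rank $d$ over $k[\varepsilon]/\varepsilon^n$. Compatible bases of the $J_n$ give a $k[[\varepsilon]]$-point $J$ of the finite-type scheme $\operatorname{Rep}_d(A)$ of $d$-dimensional matrix representations.

For a point $M$ of this scheme, the derivations $A\to\operatorname{Hom}_k(a,M)$ form the kernel of a matrix $\Delta(M)$. This matrix has $gm$ columns, possibly infinitely many rows, and entries that are regular functions of $M$. For any finite-dimensional module $M$,
$$
\dim\operatorname{Der}(A,\operatorname{Hom}_k(a,M))=\dim\operatorname{Ext}^1(a,M)+\dim a\dim M-\dim\operatorname{Hom}_A(a,M). \tag{5}
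$$
So the kernel of $\Delta(J)$ modulo $\varepsilon^n$ has dimension $(m+1)n$ for every $n$. By the theory of elementary divisors, the kernel of $\Delta(J)$ over $k((\varepsilon))$ has dimension $m+1$.

Thus $J$ factors through the reduced closed subscheme $\Sigma$ on which $\dim\ker\Delta\ge m+1$. By (5), each $k$-point $M$ of $\Sigma$ has $\operatorname{Ext}^1(a,M)\ne0$. The open subscheme of simple modules in $\Sigma$ is therefore the $GL_d$-orbit of $b$. It contains the closed point of $J$, so $J$ factors through this orbit.

The orbit map is smooth, since the stabilizer scheme is $\mathbb G_m$. Hence $J$ is a trivial deformation to first order, that is, $J_2\cong b\oplus b$. But $J_2$ has nontrivial monodromy, a contradiction. ∎

## 6. Finite presentation implies (FM)

Let $\operatorname{char}k=0$. Suppose that (FM) fails for $S'\subset S\cap N$. Let $Z$ be the stratum containing the core of $N$; then $Z\ne S$. Fix $z$ in the core.

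We construct stacks $\mathcal C^{F,G}$ for which a numerical invariant takes uncountably many values. By the following lemma, their categories of global objects cannot all be finitely presented.

**Lemma 6.1.** *Consider finitely presented categories with finitely many marked objects. There are only countably many, up to equivalences that are semilinear over automorphisms of $k$.*

*Proof.* The algebra and the marked modules are specified by discrete data and a finite tuple of elements of $k$. Two tuples with the same polynomial relations over $\mathbb Q$ are conjugate under $\operatorname{Aut}(k)$, since $k$ is algebraically closed. A polynomial ring over $\mathbb Q$ in finitely many variables has countably many ideals. ∎

Semilinear equivalences preserve simple objects, subobjects, and the numbers $e(c,c')=\dim\operatorname{Ext}^1(c,c')$. Our invariants use only these.

### A numerical lemma

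**Lemma 6.2.** *Let $f_n,f'_n,g_n,g'_n:\mathcal V\to\mathbb Z_{\ge0}$, for $n\geq1$, be functions on a set $\mathcal V$. Assume:*

1. *At each $V\in\mathcal V$, all four vanish for all but finitely many $n$.*
2. *$f_n+f'_n\le g'_n$.*
3. *For each $n$, some $V$ satisfies $f_n(V)>0=g_n(V)$.*

*For nonnegative integer weights $\mu_n,\nu_n$, with $\nu_n>0$ whenever $\mu_n>0$, put*
$$
p=\sum_n(\mu_nf_n+\nu_nf'_n),\qquad q=\sum_n(\mu_ng_n+\nu_ng'_n),\qquad r=\sup_{p(V)>0}\frac{p(V)}{q(V)}.
$$
*Then $r$ takes uncountably many values as the weights vary.*

*Proof.* By hypothesis 2, $p(V)>0$ implies $q(V)>0$. Given real numbers $z_1,z_2,\dots$, we find a finite value of $r$ different from all of them.

We construct finitely supported weights $w_m$ and nested nondegenerate intervals $[x_m,y_m]$ with $r(w_m)<y_m$. For $m\ge1$, the interval will avoid $z_m$, and we will have a witness $V^{(m)}$ with $p/q>x_m$. Start with $w_0=0$, $r(w_0)=0$ and $[x_0,y_0]=[1,2]$.

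Given stage $m$, choose
$$
[x_{m+1},y_{m+1}]\subset\bigl(\max(x_m,r(w_m)),\,y_m\bigr)
$$
avoiding $z_{m+1}$. Choose an unused index $n$ whose four functions vanish on all earlier witnesses. Choose a positive integer $\nu$ with $(1+1/\nu)x_{m+1}<y_{m+1}$.

For $\mu\ge\nu$, let $r_\mu$ be the value of $r$ after adding the weights $(\mu,\nu)$ at $n$. Then
$$
r_\nu\le\max(r(w_m),1)<x_{m+1},\qquad r_{\mu+1}\le(1+1/\nu)r_\mu,\qquad r_\mu\to\infty.
$$
The first statement follows from hypothesis 2 and the third from hypothesis 3. The second holds because $p$ grows by a factor of at most $1+1/\mu$ and $q$ does not decrease. The first $\mu$ with $r_\mu>x_{m+1}$ therefore has $r_\mu<y_{m+1}$. This defines $w_{m+1}$ and provides a witness.

Let $w$ be the union of the $w_m$. At each $V$ the values of $p$ and $q$ eventually stabilize, so $r(w)\le y_m$ for all $m$. The values at the witnesses never change, so $r(w)>x_m$ for all $m\geq 1$. Hence $r(w)\ne z_m$ for all $m$. ∎

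### Germs along $Z$

The category $\mathcal L(Z)$ is a length category, because its stalk functor at $z$ is exact and faithful. For sections $M,M'$ of $\mathcal L$, the sheaf $\mathcal H(M,M')$ of morphisms is a local system. The *constituents* of $M\in\mathcal L(Z)$ are the composition factors of $M_z\in\operatorname{Loc}(S\cap N)$.

We use the following observation twice.

> $(*)$ If $M_z$ and $\mathcal H(M,M)$ are semisimple, then $M$ is semisimple.

Indeed, for $M'\subset M$ the map $\mathcal H(M,M')\to\mathcal H(M',M')$ is surjective. Its source is semisimple, so the identity of $M'$ lifts to a global retraction.

**Lemma 6.3.** *There are irreducible $V_n\in\operatorname{Loc}(S)$ and simple summands $\rho_n\in\mathcal L(Z)$ of their germs, for $n\ge1$, with the following properties. The stalks of each $\rho_n$ are semisimple. Different $\rho_n$ have no common constituent. Each $\mathcal H(\rho_n,V_n)$ is semisimple.*

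*Proof.* Let $V\in\operatorname{Loc}(S)$ have finite monodromy. Then $V$ and $V_z$ are semisimple. Moreover, $V^\vee\otimes V$ is a summand of a sum of copies of $\pi_*k$, for a finite cover $\pi$ of $S$.

The local system $\mathcal H(k,\pi_*k)$ is a permutation representation, on the components of $\pi^{-1}(S\cap N)$. Hence $\mathcal H(V,V)$ is semisimple. By $(*)$, so is the germ of $V$. For each summand $\rho$ of this germ, $\mathcal H(\rho,V)$ is a summand of $\mathcal H(V,V)$.

Infinitely many constituents occur as $V$ ranges over the irreducible local systems with finite monodromy. Otherwise a finite-index subgroup of $\pi_1(S')$ would map trivially to every finite quotient of $\pi_1(S)$, contrary to assumption.

Finally, suppose that two such simple summands $\rho,\rho'$ share a constituent. The images of all local morphisms $\rho\to\rho'$ span a nonzero subobject of $\rho'$, hence all of $\rho'$. By symmetry, $\rho$ and $\rho'$ have the same constituents. These finite sets of constituents are thus equal or disjoint, so we can choose infinitely many disjoint ones. ∎

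Put $H_n=\mathcal H(\rho_n,-)$, a left exact functor. An object of a stalk of $\mathcal L$ shares composition factors with only finitely many $\rho_n$. This makes the sums below locally finite.

Let $a$ be the trivial rank-one local system on $Z$. There are two cases.

### Case 1: $\operatorname{Loc}(Z)$ is semisimple

Let $I_n$ be the injective hull of $\rho_n$ in $\operatorname{Ind}\mathcal L(Z)$. It is a filtered union of finite-length objects $M$ with socle $\rho_n$. The socles of the stalks of such an $M$ form a subobject of $M$. This subobject is semisimple by $(*)$, so it equals $\rho_n$.

Therefore, for any $y\in Z$ and $E\in\mathcal L_y$,
$$
\dim\operatorname{Hom}(E,M_y)\le\sum_{\tau\text{ simple}}[E:\tau]\dim\operatorname{Hom}(\tau,(\rho_n)_y).
$$
So $\mathcal H(-,I_n)=\varinjlim_M\mathcal H(-,M)$ takes values in finite-rank local systems. On a given stalk object it vanishes for almost all $n$. Its dual is right exact. Set
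$$
G=\bigoplus_nH_n^{\oplus\mu_n},\qquad F=\bigoplus_n\bigl(\mathcal H(-,I_n)^\vee\bigr)^{\oplus\nu_n}.
$$

Let $\mathcal V$ be the set of irreducible local systems on $S$, and put
$$
f_n(V)=\dim\operatorname{Hom}(\rho_n,V),\qquad g'_n(V)=\dim\operatorname{Hom}(V,I_n)=[V:\rho_n],\qquad f'_n=g_n=0.
$$
The hypotheses of Lemma 6.2 hold, the third because of $V_n$. By (4), $p(V)=e(a,V)$ and $q(V)=e(V,a)$.

Since $\operatorname{Loc}(Z)$ is semisimple, every simple $b$ with $e(a,b)>0$ lies in $\mathcal V$. Thus
$$
r=\sup\{e(a,b)/e(b,a): b\text{ simple},\ e(a,b)>0\}
$$
is an invariant of the marked category $(\mathcal C^{F,G}(X),a)$. By Lemmas 6.1 and 6.2, some $\mathcal C^{F,G}(X)$ is not finitely presented.

### Case 2: $\operatorname{Loc}(Z)$ is not semisimple

Here we must first distinguish intrinsically between the simple objects on $S$ and those on $Z$. For $b$ simple, let $t_b(c)$ be the smallest subobject of $c$ such that $c/t_b(c)$ has no composition factor $b$.

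**Lemma 6.4.** *Let $b$ be a simple object of any $\mathcal C^{F,G}(X)$ with $e(a,b)>0$ and $e(b,a)>0$. Then $b\in\operatorname{Loc}(S)$ if and only if $t_bt_at_b(c)=0$ for all $c$.*

*Proof.* Suppose $b\in\operatorname{Loc}(S)$. In the notation of (3), we have $t_bc\subset c'$, $t_ac'\subset c''$ and $t_bc''=0$.

Otherwise $b\in\operatorname{Loc}(Z)$. Choose nonsplit extensions
$$
0\to a\to E_1\to b\to0,\qquad 0\to b\to E_2\to a\to0.
$$
Let $\Gamma$ be the Zariski closure of the monodromy group of $E_1\oplus E_2$. Its unipotent radical $U$ acts trivially on $a$ and $b$, so $U$ is commutative. Choose a Levi decomposition $\Gamma=R\ltimes U$, and put $\mathcal O=\operatorname{Sym}(\operatorname{Lie}U)$. On $\Gamma$-modules, $t_b$ gives the $\mathcal O$-submodule generated by the $b$-isotypic component for $R$, and likewise for $t_a$.

Since the extensions do not split, $E_1$ is a quotient of $\mathcal O\otimes b$, and $E_2$ is a quotient of $\mathcal O$. So $\mathcal O\otimes b$ contains a nonzero $R$-invariant vector $v$. As $\mathcal O$ is a domain, $\mathcal Ov\cong\mathcal O$ equivariantly. Hence $\mathcal Ov$ contains an $R$-submodule isomorphic to $b$.

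For large $l$, this submodule survives in the finite-dimensional $\Gamma$-module $c=(\mathcal O/\mathcal O_{\ge l})\otimes b$. Now $t_bc=c$, and $t_ac$ contains the image of $\mathcal Ov$. So $t_bt_at_bc\ne0$. ∎

Choose a nonsemisimple $E\in\operatorname{Loc}(Z)$. Put $P=(a\oplus E^\vee)\otimes E$ and $\overline P=P/\operatorname{rad}P$. For $W\in\operatorname{Loc}(Z)$ define
$$
\varphi(W)=\dim\operatorname{Hom}(a,W),\qquad \psi(W)=\dim\operatorname{Hom}(P,W)-\dim\operatorname{Hom}(\overline P,W).
$$
Then $\psi\ge0$, and $\psi$ vanishes on semisimple objects. We claim that
$$
\varphi(W)+\varphi(W\otimes E)\le\psi(W\otimes E). \tag{6}
$$

The left side is $\dim\operatorname{Hom}(a\oplus E^\vee,W)$. So it suffices to show, for each nonzero $u:a\oplus E^\vee\to W$, that $u\otimes\mathrm{id}_E$ does not factor through $\overline P$. If it did, then $W_0\otimes E$ would be semisimple for an irreducible $W_0\subset\operatorname{im}u$. In characteristic zero, tensor products of semisimple representations are semisimple (Chevalley). So $W_0^\vee\otimes W_0\otimes E$ would be semisimple, although it contains $E$. This proves (6).

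Now set
$$
G=\bigoplus_n\Bigl(H_n^{\oplus\mu_n}\oplus(H_n\otimes E)^{\oplus\nu_n}\Bigr),\qquad F=\bigoplus_n\mathcal H(-,\rho_n)^\vee.
$$
Let $\mathcal V$ be the set of irreducible $V\in\operatorname{Loc}(S)$ with $\operatorname{Hom}(V,\rho_n)\ne0$ for some $n$. By (4), this condition says that $e(V,a)>0$. The set $\mathcal V$ is independent of the weights and contains every $V_n$. Put
$$
\begin{aligned}
f_n(V)&=\varphi(H_nV),& f'_n(V)&=\varphi(H_nV\otimes E),\\
g_n(V)&=\psi(H_nV),& g'_n(V)&=\psi(H_nV\otimes E).
\end{aligned}
$$
The hypotheses of Lemma 6.2 follow from (6) and Lemma 6.3. By (4) and Lemma 6.4,
$$
r=\sup_b\frac{e(a,b)}{e(P,b)-e(\overline P,b)},
$$
where $b$ ranges over the simple objects with $e(a,b)>0$, $e(b,a)>0$ and $t_bt_at_b=0$.

So $r$ is an invariant of $(\mathcal C^{F,G}(X),a,P,\overline P)$. By Lemmas 6.1 and 6.2, some $\mathcal C^{F,G}(X)$ is not finitely presented. This completes the proof of Theorem B. ∎

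## 7. Proof of Theorem D

Here $k$ may be any field. Let $D(X)$ be the stable $\infty$-category of constructible complexes, with no boundedness or finiteness condition on stalks. We use the following known results.

- There is an equivalence $D(X)\simeq\operatorname{Fun}(\operatorname{Exit}(X),\operatorname{Mod}_k)$ [PT]. So the stalk at $x$ is corepresented by a compact object $Q_x$, and these objects generate. The stalks of $Q_x$ are chain complexes of mapping spaces, so they lie in cohomological degrees $\le0$.
- If $\operatorname{Exit}(X)$ is compact, then $D(X)$ is of finite type in the sense of Toën and Vaquié [HPT].
- If the derived category of a dg algebra $\Lambda$ is of finite type, then $\Lambda$ is a compact object of the $\infty$-category of dg algebras [TV, §2], [AG, §3].
- Suppose that $P$ generates a triangulated category as a thick subcategory, and $\operatorname{Hom}(P,P[n])=0$ for $n>0$. Then every object $Q$ lies in a triangle $Q'\to Q\to Q''$ of the following kind [AI, §2]. The object $Q'$ is built by finitely many extensions and summands from the $P[-m]$ with $m\ge1$. The object $Q''$ is built in the same way from the $P[m]$ with $m\ge0$.

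Give $D(X)$ the t-structure of a perversity $p$, obtained by gluing [BBD]. Thus $M\in D^{\le0}$ if and only if its stalks on each stratum $S$ lie in degrees $\le p(S)$.

The next construction is an instance of the gluing of silting objects; compare [LVY, SZ].

**Lemma 7.1.** *There is a compact generator $P\in D^{\le0}$ of $D(X)$ such that $\operatorname{Hom}(P,M[n])=0$ for all $M\in D^{\le0}$ and $n>0$.*

*Proof.* We use induction on the number of strata, taking $P=0$ for the empty space. Let $i:Z\to X$ be a closed stratum and $j:U\to X$ its complement. Let $P_U$ be given by induction. Choose $z\in Z$ and put $Q=Q_z[-p(Z)]$.

The stalks of $j_*$ along $Z$ are computed by sections over compact links, so $j_*$ preserves direct sums. Hence $j^*Q$ is compact. Choose a triangle $Q'\to j^*Q\to Q''$ as above, relative to $P_U$. Put
$$
P_Z=\operatorname{Cone}(j_!Q'\to Q),\qquad P=j_!P_U\oplus P_Z.
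$$
The object $P$ is compact, since $j_!$ preserves compact objects. We have $i^*P_Z=i^*Q$ and $j^*P_Z=Q''$, so $P\in D^{\le0}$.

Let $M\in D^{\le0}$ and $n>0$. Then $\operatorname{Hom}(j_!P_U,M[n])=0$ by adjunction. Consider the exact sequence
$$
\operatorname{Hom}(Q'[1],j^*M[n])\to\operatorname{Hom}(P_Z,M[n])\to H^{p(Z)+n}(M_z).
$$
The right term is zero. The left term is zero because $Q'[1]$ is built from the $P_U[-m]$ with $m\ge0$. This gives the required vanishing.

Finally, suppose $R\operatorname{Hom}(P,M)=0$. Then $j^*M=0$. It follows that $R\operatorname{Hom}(Q,M)=0$, so $M_z=0$ and $M=0$. Thus $P$ generates. ∎

Let $\Lambda=R\operatorname{End}(P)^{\mathrm{op}}$. Its cohomology lies in degrees $\le0$. By derived Morita theory, $R\operatorname{Hom}(P,-)$ is an equivalence from $D(X)$ to the derived category of $\Lambda$. By Lemma 7.1 it is t-exact for the standard t-structure on the target. It therefore identifies the perverse heart with the category of all modules over $A=H^0\Lambda$.

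The object $P$ and the objects $Q_x$ generate the same thick subcategory. So an object of the heart has finite-dimensional total cohomology at every stalk exactly when the corresponding $A$-module is finite-dimensional. The usual category of perverse sheaves is thus $\operatorname{mod}A$.

By (T3) and the results quoted above, $\Lambda$ is a compact dg algebra. For an ordinary algebra $R$ we have
$$
\operatorname{Map}(\Lambda,R)\simeq\operatorname{Hom}_{k\text{-alg}}(A,R),
$$
because $\Lambda$ has no cohomology in positive degrees. Hence $\operatorname{Hom}_{k\text{-alg}}(A,-)$ preserves filtered colimits. This says that $A$ is finitely presented. ∎
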